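\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Ing}{\mathrm{Ing}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\It}{\mathrm{It}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Tightness of the MMRV Inequality and the Ingleton Violation of a Pair of Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inequality of Makarychev, Makarychev, Romashchenko and Vereshchagin (MMRV) bounds the amount by which an extension of a pair $(X,Y)$ can violate Ingleton's inequality. We determine when this bound is attained, which answers a question of Csirmaz and Csirmaz. Equality holds if and only if every G\'acs--K\"orner component of the pair can be made conditionally independent by each of two independent random variables. We then evaluate the largest violation for pairs on a fixed alphabet that differ with small probability $\eps$. It is $\eps\ln\ln(1/\eps)+O(\eps)$, whereas auxiliary variables with at most $k$ values give at most $\eps\ln k+O(\eps)$. Hence the Ingleton region admits no cardinality bound, even for binary pairs. Finally, we use progression-free sets to show that for many copies of a doubly symmetric binary source the violation per copy rises to $(1-o(1))\,\eps\ln(1/\eps)$, which meets the MMRV bound to first order.
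\end{abstract}

\section{Introduction}

Ingleton's inequality~\cite{ingleton} holds for the ranks of four linear subspaces. Written for random variables, it asserts the nonnegativity of
\[
\Ing(X,Y;V,W)=I(X;Y|V)+I(X;Y|W)+I(V;W)-I(X;Y).
\]
Shannon entropy can violate it~\cite{matus-studeny}, and non-Shannon inequalities~\cite{zhang-yeung,mmrv,dfz} limit the size of the violation. How large the violation can be is a basic question about the entropy region of four variables.

We study this question when the pair $(X,Y)$ is fixed and only $V,W$ vary. Csirmaz and Csirmaz~\cite{cc} call the set of triples $(I(X;Y|V),I(X;Y|W),I(V;W))$ the \emph{Ingleton region} of the pair. Following them, we define the \emph{Ingleton entanglement} and the \emph{entanglement} of the pair as
\begin{align*}
\It(X;Y)&=\inf_{p_{VW|XY}} \big(I(X;Y|V)+I(X;Y|W)+I(V;W)\big),\\
\Et(X;Y)&=\min_{p_{U|XY}}\tau(U),\qquad \tau(U)=I(X;U|Y)+I(Y;U|X)+I(X;Y|U),
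\end{align*}
where the auxiliary variables have finite alphabets. The second quantity is a support value of the region of tension~\cite{pp}. Since
\begin{equation}\label{eq:tau}
\tau(U)=I(X;Y)-2I(X;U)-2I(Y;U)+3I(X,Y;U),
\end{equation}
it is also a linear optimization over the mutual information region of~\cite{li-elgamal}. That region is compact and is generated by $|\mathcal U|\le|\mathcal X||\mathcal Y|+2$~\cite[Proposition 2]{li-elgamal}, so the minimum exists. The MMRV inequality~\cite{mmrv} links the two quantities:
\begin{equation}\label{eq:mmrv}
\Et(X;Y)+\It(X;Y)\ge I(X;Y).
\end{equation}
Thus the largest Ingleton violation $\Delta=I(X;Y)-\It(X;Y)$ is at most $\Et(X;Y)$. Because $\It$ is subadditive over independent pairs, we can also define its \emph{stabilized} version
\[
\It^\infty(X;Y)=\lim_{n\to\infty}\frac1n\It(X^n;Y^n)=\inf_n\frac1n\It(X^n;Y^n),
\]
where $(X^n,Y^n)$ is i.i.d., and put $\Delta^\infty=I(X;Y)-\It^\infty(X;Y)$. Applying~\eqref{eq:mmrv} to $n$ copies gives $\Delta\le\Delta^\infty\le\Et(X;Y)$.

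It is posed as an open problem in~\cite{cc} to characterize the pairs that attain equality in~\eqref{eq:mmrv}. The same paper notes that no cardinality bound on $V,W$ is known, and gives numerical evidence that none exists. It also points out the difficulty of finding the gap in~\eqref{eq:mmrv} for a concrete pair, even approximately.

Our first result characterizes equality, both for $\It$ and for $\It^\infty$. Our second result evaluates $\Delta$ up to $O(\eps)$ for every pair with $\P\{X\ne Y\}=\eps$, together with its dependence on the auxiliary alphabets. It follows that there is no cardinality bound. Our third result evaluates $\Delta^\infty$ to first order for the doubly symmetric binary source (DSBS) with small crossover probability. Table~\ref{tab} collects the values for this source.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Quantity & Value for the DSBS$(\eps)$ as $\eps\to0$ & Reference\\
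\hline\hline
Largest violation with $|\mathcal V|,|\mathcal W|\le k$ & $\eps\ln\min\{k,\ln(1/\eps)\}+O(\eps)$ & Theorem~\ref{thm:near}\\
\hline
Largest violation $\Delta$ & $\eps\ln\ln(1/\eps)+O(\eps)$ & Theorem~\ref{thm:near}\\
\hline
Stabilized violation $\Delta^\infty$ & $\eps\ln(1/\eps)+O(\eps\sqrt{\ln(1/\eps)})$ & Theorem~\ref{thm:stab}\\
\hline
MMRV bound $\Et$ & $\eps\ln(1/\eps)+O(\eps)$ & Proposition~\ref{prop:et}\\
\hline
\end{tabular}
\smallskip
\caption{Ingleton violation of the DSBS with crossover probability $\eps$.}
\label{tab}
\end{table}

Other bounds on the violation have been obtained under different hypotheses. Matveev and Romashchenko~\cite{mr} give a spectral bound for pairs that are uniform on their support, which is effective for expanders. Conditional Ingleton inequalities~\cite{studeny,kr} and their approximate versions~\cite{dfz,csirmaz} assume conditional independence relations that involve the auxiliary variables. The estimates in~\cite{cc} for the necklace and erasure distributions come from numerical optimization and explicit extensions.

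Section~\ref{sec:eq} treats equality in~\eqref{eq:mmrv}. Section~\ref{sec:near} treats nearly equal random variables and the cardinality question, and Section~\ref{sec:stab} treats the stabilized violation. The remaining proofs are in the Appendix.

\subsection{Notation}

Logarithms are natural, and $h$ is the binary entropy function. Random variables have finite alphabets unless we say otherwise. We put $[1:m]=\{1,\ldots,m\}$ and write $X-V-Y$ for a Markov chain. In the DSBS$(\eps)$, $X$ is a uniform bit and $Y=X\oplus Z$, where $Z\sim\mathrm{Bern}(\eps)$ is independent of $X$. Our constructions are evaluated with the chain rule identity
\begin{equation}\label{eq:viol}
-\Ing(X,Y;V,W)=H(X|Y,V)+H(X|Y,W)-H(X|Y)-H(X|V,W)-I(V;W|X).
\end{equation}

\section{Equality in the MMRV Inequality}\label{sec:eq}

Form the bipartite graph on $\mathcal X\cup\mathcal Y$ whose edges are the pairs with $p(x,y)>0$. Let $K$ be the connected component that contains the edge $(X,Y)$. This is the G\'acs--K\"orner common part~\cite{gk}. For each value $k$ of $K$, let $(X_{(k)},Y_{(k)})\sim p_{XY|K=k}$.

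\begin{thm}\label{thm:eq}
The following hold for every pair $(X,Y)$.
\begin{enumerate}
\item $\Et(X;Y)+\It(X;Y)=I(X;Y)$ if and only if $\It(X_{(k)};Y_{(k)})=0$ for all $k$.
\item $\Et(X;Y)+\It^\infty(X;Y)=I(X;Y)$ if and only if $\It^\infty(X_{(k)};Y_{(k)})=0$ for all $k$.
\end{enumerate}
When either equality holds, its two summands are $I(X;Y|K)$ and $H(K)$, respectively.
\end{thm}

In particular, if the support graph is connected, then~\eqref{eq:mmrv} is strict unless $\It(X;Y)=0$. The proof starts from the identity behind the MMRV inequality, which we verify in Appendix~\ref{app:id}.

\begin{lem}\label{lem:id}
If $U-(X,Y)-(V,W)$, then
\begin{align*}
\Ing(X,Y;V,W)+\tau(U)={}&I(X;Y|V,U)+I(X;Y|W,U)+I(V;W|U)+I(U;X,Y|V,W)\\
&+I(U;V|X)+I(U;W|X)+I(U;V|Y)+I(U;W|Y).
\end{align*}
\end{lem}

We also need Marton's inequality~\cite{marton}. It states that any pmf $P$ and any product pmf $Q$ on $\mathcal U^n$ have a coupling whose expected fraction of differing coordinates is at most $\sqrt{D(P\|Q)/(2n)}$.

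\begin{IEEEproof}[Proof of Theorem~\ref{thm:eq}]
\emph{Sufficiency.} The choice $U=K$ gives
\begin{equation}\label{eq:UK}
\Et(X;Y)\le I(X;Y|K)=I(X;Y)-H(K).
\end{equation}
Including $K$ in both $V$ and $W$, and optimizing in each component separately, gives
\[
\It(X;Y)\le H(K)+\sum_kp_K(k)\,\It(X_{(k)};Y_{(k)}).
\]
The same bound holds with $\It^\infty$ on both sides. To see this, include $K^n$ in $V$ and $W$, group the coordinates according to the value of $K_i$, and use subadditivity and the law of large numbers. Hence the stated conditions imply $\Et+\It\le I(X;Y)$ and $\Et+\It^\infty\le I(X;Y)$, respectively. The reverse inequalities always hold.
\smallskip

\noindent\emph{Necessity.} Assume one of the two equalities. For every $\eta\in(0,1/2]$ there are $n$, $V$ and $W$ such that
\begin{equation}\label{eq:gap}
\Ing(X^n,Y^n;V,W)+n\,\Et(X;Y)\le n\eta,
\end{equation}
and $n=1$ in part 1. Fix $U$ with $\tau(U)=\Et(X;Y)$. Generate $U^n$ from $(X^n,Y^n)$ through the memoryless channel $p_{U|XY}$, conditionally independently of $(V,W)$. By~\eqref{eq:gap}, the eight terms in Lemma~\ref{lem:id} for $(U^n,X^n,Y^n,V,W)$ add up to at most $n\eta$. Therefore
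\begin{align}
I(U^n;V)+I(U^n;W)-I(V;W)&=I(U^n;V,W)-I(V;W|U^n)\nonumber\\
&=nI(U;X,Y)-I(U^n;X^n,Y^n|V,W)-I(V;W|U^n)\nonumber\\
&\ge nI(U;X,Y)-n\eta.\label{eq:low}
\end{align}

Next we use a copy argument in the manner of~\cite{zhang-yeung,dfz}. Generate $\tilde U^n$ from $X^n$ alone through the memoryless channel $p_{U|X}$, conditionally independently of $(V,W)$. Then
\begin{equation}\label{eq:up}
I(\tilde U^n;V)+I(\tilde U^n;W)-I(V;W)\le I(\tilde U^n;V,W)\le nI(U;X).
\end{equation}

We compare~\eqref{eq:low} and~\eqref{eq:up} by a transportation argument, as in~\cite{pw}. Given $(X^n,V)=(x^n,v)$, the pmf of $\tilde U^n$ is the product pmf $p_{U^n|X^n=x^n}$. The relative entropy of the conditional pmf of $U^n$ with respect to it averages to $I(U^n;V|X^n)\le n\eta$. Apply Marton's inequality for each $(x^n,v)$, and then Jensen's inequality. This couples $(U^n,V)$ with $(\tilde U^n,V)$ so that $U^n$ and $\tilde U^n$ differ in an expected fraction of at most $\delta=\sqrt{\eta/2}\le1/2$ of the coordinates. Put $\phi(\delta)=h(\delta)+\delta\ln|\mathcal U|$. Under this coupling, Fano's inequality gives
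\[
H(\tilde U^n|V)\le H(U^n|V)+H(\tilde U^n|U^n)\le H(U^n|V)+n\phi(\delta).
\]
Since $H(\tilde U^n)=H(U^n)$, we obtain $I(U^n;V)\le I(\tilde U^n;V)+n\phi(\delta)$. The same bound holds for $W$. Together with~\eqref{eq:low} and~\eqref{eq:up}, these bounds give
\[
I(U;Y|X)\le\eta+2\phi\big(\sqrt{\eta/2}\big).
\]
The right side does not depend on $n$ and vanishes as $\eta\to0$. Hence $I(U;Y|X)=0$, and by symmetry $I(U;X|Y)=0$.

It follows that $p(u|x,y)=p(u|x)=p(u|y)$ on every edge of the support graph, so $U-K-(X,Y)$. By~\eqref{eq:tau},
\[
\Et(X;Y)=I(X;Y)-I(U;K)\ge I(X;Y)-H(K).
\]
Thus equality holds in~\eqref{eq:UK}, which proves the last assertion of the theorem. It also allows us to take $U=K$. Lemma~\ref{lem:id} and~\eqref{eq:gap} then give
\[
I(X^n;Y^n|V,K^n)+I(X^n;Y^n|W,K^n)+I(V;W|K^n)\le n\eta .
\]
In part 1, the left side is at least $\sum_kp_K(k)\It(X_{(k)};Y_{(k)})$. In part 2, fix $k$ and condition on $K^n$. Discarding the coordinates with $K_i\ne k$ does not increase any term. It leaves $N_k$ independent copies of $(X_{(k)},Y_{(k)})$, where $N_k=|\{i:K_i=k\}|$. The left side is therefore at least
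\[
\E[N_k]\,\It^\infty(X_{(k)};Y_{(k)})=np_K(k)\,\It^\infty(X_{(k)};Y_{(k)}).
\]
Letting $\eta\to0$ completes the proof.
\end{IEEEproof}

The next proposition describes the pairs with $\It=0$. Its first part turns the condition of Theorem~\ref{thm:eq} into a statement about conditional independence alone. Structures of this kind, with independent signals about a common state, are studied in~\cite{hst}.

\begin{prop}\label{prop:zero}
The following hold.
\begin{enumerate}
\item Representation. $\It(X;Y)=0$ if and only if there are independent random vectors $V,W$, not necessarily discrete, with $X-V-Y$ and $X-W-Y$.
\item Necessary condition. If $\It(X;Y)=0$, then the maximal correlation of $X$ and $Y$ is at most $1/3$. The constant $1/3$ cannot be lowered.
\item Sufficient condition. If $\big|p(x,y)/(p(x)p(y))-1\big|\le1/(25|\mathcal X|)$ for all $x,y$, then $\It(X;Y)=0$.
\item Binary pairs with a zero entry. If $X,Y\in\{0,1\}$ and $p(0,1)=0$, then $\It(X;Y)=0$ if and only if $\sqrt{p(0,0)}+\sqrt{p(1,1)}\le1$.
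\end{enumerate}
\end{prop}

Appendix~\ref{app:zero} contains the proof. By part 3, the pairs that attain equality in~\eqref{eq:mmrv} form a set with nonempty interior. We do not have a closed-form test for $\It=0$ on general alphabets.

\section{Nearly Equal Random Variables and Cardinality Bounds}\label{sec:near}

Let $\Delta_k$ be the maximum of $-\Ing(X,Y;V,W)$ subject to $|\mathcal V|,|\mathcal W|\le k$, so that $\Delta=\sup_k\Delta_k$.

\begin{thm}\label{thm:near}
Let $X,Y\in[1:m]$, where $m\ge2$. Suppose that $\P\{X=Y=a\}\ge\pi>0$ for all $a$, and that $\eps=\P\{X\ne Y\}\in(0,1/3]$. Then for every $k\ge m$,
\[
\Delta_k=\eps\ln\min\{k,\ln(1/\eps)\}+O(\eps),
\]
and consequently
\[
\Delta=\eps\ln\ln(1/\eps)+O(\eps).
\]
The implied constants depend only on $m$ and $\pi$. The upper bound on $\Delta_k$ remains valid when only one of $\mathcal V,\mathcal W$ is restricted.
\end{thm}

\begin{IEEEproof}
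The upper bound is proved in Appendix~\ref{app:conv}. For the lower bound, we let $V$ and $W$ share one of $J$ labels whenever $X\ne Y$. When $X=Y$, the labels are given likelihood ratios on different scales, so that two different labels seldom leave $X$ in doubt.
\smallskip

\noindent\emph{Construction.} Let $J\ge1$ be an integer with $2^J\le1/(2m\sqrt\eps)$, and put $\mu=\eps/J$. A \emph{label} is a triple $\ell=(a,b,j)$ with $1\le a<b\le m$ and $j\in[1:J]$. Each of $V$ and $W$ is either a label or an element of $[1:m]$.

If $\{X,Y\}=\{a,b\}$ with $a<b$, set $V=W=(a,b,j)$ with $j$ uniform. If $X=Y=c$, draw $V$ and $W$ independently from pmfs $q_c$ and $q'_c$. For $\ell=(a,b,j)$, these are given by
\[
q_a(\ell)=q'_b(\ell)=\sqrt\mu\,2^{j},\qquad q_b(\ell)=q'_a(\ell)=\sqrt\mu\,2^{-j},
\]
and $q_c(\ell)=q'_c(\ell)=0$ if $c\notin\{a,b\}$. The labels receive total mass at most $(m-1)\sqrt\mu\,2^{J+1}<1$, and the remaining mass is placed on the symbol $c$. We will use the relations
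\begin{equation}\label{eq:key}
q_c(\ell)q'_c(\ell)=\mu\ \text{ for } c\in\{a,b\},\qquad \P\{X=x,Y=y,V=\ell\}\le\mu\ \text{ for } x\ne y.
\end{equation}

\noindent\emph{Analysis of the violation.} We bound the terms of~\eqref{eq:viol} in turn. Consider an outcome with $X=x\ne y=Y$ and $V=W=\ell$. By~\eqref{eq:key},
\[
p(x|y,V=\ell)\,p(x|y,W=\ell)\le\frac{\mu}{\pi q_y(\ell)}\cdot\frac{\mu}{\pi q'_y(\ell)}=\frac{\mu}{\pi^2}.
\]
These outcomes have total probability $\eps$. Hence
\[
H(X|Y,V)+H(X|Y,W)\ge\eps\ln(J/\eps)+2\eps\ln\pi .
\]
Fano's inequality gives $H(X|Y)\le\eps\ln(1/\eps)+\eps+\eps\ln m$.

The pair $(V,W)$ determines $X$ unless $V=(a,b,j)$ and $W=(a,b,j')$ with the same $a,b$. The probability of such a value of $(V,W)$ jointly with $X=a$ is at most $2\mu2^{j-j'}$. Jointly with $X=b$ it is at most $2\mu2^{j'-j}$. Two masses $s,t$ contribute
\[
\psi(s,t)=s\ln(1+t/s)+t\ln(1+s/t)
\]
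to $H(X|V,W)$. The function $\psi$ is symmetric, homogeneous of degree one, and increasing in each argument. Moreover, $\psi(2^d,2^{-d})\le2^{-d}(2+2d)$ for $d\ge0$. Therefore
\[
H(X|V,W)\le\binom m2 J\cdot2\mu\sum_{d\in\mathbb Z}2^{-|d|}(2+2|d|)\le14m^2\eps .
\]

Given $X=c$, the pmf of $(V,W)$ is $(1-\theta_c)\,q_c\times q'_c+\theta_cr_c$, where $\theta_c=\P\{Y\ne c|X=c\}$. The pmf $r_c$ is supported on pairs $(\ell,\ell)$. On this support,~\eqref{eq:key} gives $q_c\times q'_c=\mu$ and $\theta_cr_c\le\mu/p_X(c)$. Mutual information is at most the relative entropy with respect to any product pmf, which is at most the $\chi^2$-divergence. Thus
\[
I(V;W|X=c)\le\theta_c^2\sum_\ell\frac{r_c(\ell,\ell)^2}{\mu}\le\frac{\theta_c}{p_X(c)} ,
\]
and $I(V;W|X)\le\sum_c\theta_c\le\eps/\pi$. Substituting the four bounds into~\eqref{eq:viol} gives
\[
-\Ing(X,Y;V,W)\ge\eps\ln J-O(\eps).
\]

\noindent\emph{Choice of $J$.} Both alphabets have size $m+J\binom m2$. Take the largest admissible $J$ for which this is at most $k$. Then $J\ge c_m\min\{k,\ln(1/\eps)\}$ for some $c_m>0$, as required. If there is no such $J$, then $\min\{k,\ln(1/\eps)\}$ is bounded by a function of $m$. In this case it suffices that $\Delta_k\ge0$, which follows by taking $V=X$ and $W$ constant.
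\end{IEEEproof}

\begin{cor}\label{cor:card}
There is no $k$ such that, for every pair of binary random variables, the closure of the Ingleton region is generated by auxiliary variables with at most $k$ values. More precisely, for every $c>0$ there is $c'>0$ such that, for the DSBS$(\eps)$ with $\eps\le1/3$, any $V,W$ with $-\Ing(X,Y;V,W)\ge\Delta-c\eps$ satisfy
\[
\min\{|\mathcal V|,|\mathcal W|\}\ge c'\ln(1/\eps).
\]
\end{cor}

\begin{IEEEproof}
The DSBS satisfies the hypotheses of Theorem~\ref{thm:near} with $m=2$ and $\pi=1/3$. Put $k=\min\{|\mathcal V|,|\mathcal W|\}$. The upper bound of Appendix~\ref{app:conv} holds for every $k\ge1$. Together with the lower bound on $\Delta$, it gives
\[
\eps\ln k\ge\eps\ln\ln(1/\eps)-c\eps-O(\eps).
\]
This is the second assertion, and the first follows by letting $\eps\to0$.
\end{IEEEproof}

Corollary~\ref{cor:card} excludes any bound in terms of $|\mathcal X|$ and $|\mathcal Y|$, of the kind available for the region of tension. It does not decide whether a single fixed pair can require infinitely many values.

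To obtain the gap in~\eqref{eq:mmrv}, we also need the entanglement. The following is proved in Appendix~\ref{app:et}.

\begin{prop}\label{prop:et}
For the DSBS$(\eps)$, $\;\eps\ln(1/\eps)-7\eps\le\Et(X;Y)\le h(\eps)$.
\end{prop}

Combining this with Theorem~\ref{thm:near}, the gap for the DSBS is
\[
\Et(X;Y)+\It(X;Y)-I(X;Y)=\eps\ln(1/\eps)-\eps\ln\ln(1/\eps)+O(\eps).
\]

\section{The Stabilized Violation}\label{sec:stab}

For one copy of the DSBS, the violation is a vanishing fraction of the MMRV bound. For many copies, it is almost the whole bound.

\begin{thm}\label{thm:stab}
For the DSBS$(\eps)$, as $\eps\to0$,
\[
\eps\ln(1/\eps)-O\big(\eps\sqrt{\ln(1/\eps)}\big)\le\Delta^\infty\le h(\eps).
\]
In particular, $\Delta^\infty/\Et(X;Y)\to1$ and $\Delta^\infty/\Delta\to\infty$.
\end{thm}

We use Behrend's theorem~\cite{behrend}. It states that, for an absolute constant $c$ and every $N\ge2$, there is a set $\Sigma\subseteq[1:N]$ with $|\Sigma|\ge Ne^{-c\sqrt{\ln N}}$ in which $r'+r''=2r$ implies $r'=r''=r$. The way we use $\Sigma$ follows the construction of Ruzsa and Szemer\'edi~\cite{rs}.

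\begin{IEEEproof}
The upper bound follows from $\Delta^\infty\le\Et(X;Y)$ and Proposition~\ref{prop:et}. For the lower bound, we let each of $V$ and $W$ reveal $X^n$ outside a large set that contains the position of an error. Each set says little about that position, the two sets are only weakly dependent, and yet they meet in exactly one point.
\smallskip

\noindent\emph{Construction.} Index the $n$ coordinates by $\mathbb Z_n$, and let $\Sigma\subseteq[1:\lfloor n/2\rfloor]$ be a Behrend set. Let $F$ be the indicator of the event that $X^n$ and $Y^n$ differ in exactly one position, and put
\[
\theta=\P\{F=1\}=n\eps(1-\eps)^{n-1}.
\]
If $F=0$, set $V=W=(0,X^n)$. If $F=1$, let $Q$ be the position of the difference, which is uniform on $\mathbb Z_n$. Draw $R$ uniformly from $\Sigma$, independently of $(X^n,Y^n)$, and define in $\mathbb Z_n$
\[
A=Q+R,\qquad B=Q-R,\qquad S=A-\Sigma,\qquad T=B+\Sigma .
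\]
Then set
\[
V=\big(1,A,(X_i)_{i\notin S}\big),\qquad W=\big(1,B,(X_i)_{i\notin T}\big).
\]
We claim that $S\cap T=\{Q\}$. Clearly $Q\in S\cap T$. Conversely, if $A-r'=B+r''$ with $r',r''\in\Sigma$, then $r'+r''\equiv2R\pmod n$. Both sides lie in $[2,n]$, so they are equal as integers. Hence $r'=r''=R$, and the common point is $Q$.
\smallskip

\noindent\emph{Analysis of the violation.} The pair $(X^n\oplus Y^n,R)$ is independent of $X^n$, and it is also independent of $Y^n$. Given $F=1$, we have $X_i=Y_i$ for $i\notin S$. So $(Y^n,V)$ is equivalent to $(Y^n,A)$, and given this pair, $Q$ is uniform on $S$. The same reasoning applies to $W$. Hence
\[
H(X^n|Y^n,V)=H(X^n|Y^n,W)=\theta\ln|\Sigma| .
\]
Given $F=1$, the pair $(V,W)$ reveals every coordinate of $X^n$ except $X_Q$. Hence $H(X^n|V,W)=\theta\ln2$.

Given $F=1$, each of $A$ and $B$ is uniform, and $R$ is independent of $A$. Also $B=A-2R$, and the residues $2r$ for $r\in\Sigma$ are distinct. Hence
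\[
I(V;W|X^n)=h(\theta)+\theta\,I(A;B|F=1)=h(\theta)+\theta\ln(n/|\Sigma|).
\]
Substituting into~\eqref{eq:viol} gives
\[
-\Ing(X^n,Y^n;V,W)=\theta\big(3\ln|\Sigma|-\ln n-\ln2\big)-h(\theta)-nh(\eps).
\]

\noindent\emph{Choice of $n$.} Put $L=\ln(1/\eps)$ and $n=\lfloor1/(\eps L)\rfloor$. Then
\[
\theta=n\eps\big(1-O(1/L)\big),\qquad \ln n=L-O(\ln L),\qquad \ln|\Sigma|=L-O(\sqrt L),\qquad h(\theta)=O(n\eps\ln L).
\]
Since $h(\eps)\le\eps(L+1)$, we obtain
\[
\Delta^\infty\ge-\frac1n\Ing(X^n,Y^n;V,W)\ge\eps\big(2L-O(\sqrt L)\big)-\eps L=\eps L-O(\eps\sqrt L).
\]
The two limits follow from Proposition~\ref{prop:et} and Theorem~\ref{thm:near}.
\end{IEEEproof}

It follows that, for small $\eps$, we have $\It^\infty<\It$ for the DSBS. So the Ingleton entanglement is not additive, and the stabilized Ingleton region of~\cite{cc} is not contained in the closed convex hull of the single-letter region. The MMRV bound is still not attained. Indeed, the support is connected and $\It^\infty\ge\ln2-2h(\eps)>0$, so part 2 of Theorem~\ref{thm:eq} gives $\Delta^\infty<\Et(X;Y)$. We do not know the exact order of this remaining gap.

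\appendix

\subsection{Proof of Lemma~\ref{lem:id}}\label{app:id}

Write $\alpha=I(U;X)$, $\beta=I(U;Y)$ and $\gamma=I(U;X,Y)$. The chain rule gives
\begin{align*}
I(X;Y|V)-I(X;Y|V,U)&=I(U;X|V)+I(U;Y|V)-I(U;X,Y|V),\\
I(U;X|V)&=\alpha-I(U;V)+I(U;V|X),\\
I(U;Y|V)&=\beta-I(U;V)+I(U;V|Y).
\end{align*}
The Markov condition gives $I(U;X,Y|V)=\gamma-I(U;V)$. Hence
\[
I(X;Y|V)=I(X;Y|V,U)+I(U;V|X)+I(U;V|Y)+\alpha+\beta-\gamma-I(U;V),
\]
and likewise for $W$. Similarly,
\[
I(V;W)=I(V;W|U)+I(U;V)+I(U;W)-\gamma+I(U;X,Y|V,W).
\]
Adding the three identities and using~\eqref{eq:tau} proves the lemma.

\subsection{Proof of Proposition~\ref{prop:zero}}\label{app:zero}

\begin{enumerate}
\item Suppose that $I(X;Y|V_j)+I(X;Y|W_j)+I(V_j;W_j)\to0$. Let $P_j$ and $Q_j$ be the conditional pmfs of $(X,Y)$ given $V_j$ and $W_j$, regarded as random points of the simplex. By compactness, a subsequence of $(X,Y,P_j,Q_j)$ converges in distribution to some $(X,Y,P,Q)$. For continuous $f$, the identity
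\[
\E\big[\mathbf 1\{(X,Y)=(x,y)\}f(P_j)\big]=\E\big[P_j(x,y)f(P_j)\big]
\]
passes to the limit. So $P$ is the conditional pmf of $(X,Y)$ given $P$. Mutual information is a bounded continuous function on the simplex, and its mean at $P_j$ is $I(X;Y|V_j)\to0$. Hence $P$ is almost surely a product pmf, that is, $X-P-Y$. Likewise $X-Q-Y$. Since $I(P_j;Q_j)\to0$, Pinsker's inequality shows that $P$ and $Q$ are independent.

Conversely, given $V$ and $W$, quantize them by nested finite partitions that generate the Borel sets. The quantized variables are independent. By martingale convergence, the conditional pmfs of $(X,Y)$ converge almost surely to product pmfs. So both conditional mutual informations tend to zero.

\item Take $V,W$ as in part 1. Let $f(X)$ and $g(Y)$ have mean zero, variance one and correlation $\rho$, and put $G=f(X)+g(Y)$. Conditional independence gives $\E\big[\E[f(X)|V]\,\E[g(Y)|V]\big]=\rho$. Hence $\E\big[\E[G|V]^2\big]\ge4\rho$, and likewise for $W$. The variables $\E[G|V]$ and $\E[G|W]$ are projections of $G$ onto orthogonal subspaces, because $V$ and $W$ are independent and $\E G=0$. Thus $8\rho\le\E[G^2]=2+2\rho$, which gives $\rho\le1/3$.

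For sharpness, use the standard example (see~\cite{cc}) in which $V,W$ are independent fair bits, $X=\max\{V,W\}$ and $Y=\min\{V,W\}$. It has $\It=0$ and correlation $1/3$.

\item Put $r(x,y)=p(x,y)/(p(x)p(y))-1$. For $j\in\mathcal X$, define
\[
f_j(x)=\tfrac15\big(\mathbf 1\{x=j\}-p_X(j)\big),\qquad g_j(y)=5|\mathcal X|\,r(j,y).
\]
These functions have mean zero and are bounded by $1/5$ in absolute value. The average of $f_j(x)g_j(y)$ over $j$ is $r(x,y)$. For $v=(j,s)\in\mathcal X\times\{-1,1\}$, put
\[
\kappa_v(x,y)=(1+sf_j(x))(1+sg_j(y)).
\]
The average of $\kappa_v$ over $v$ is $1+r$. Let $V,W$ be independent and uniform on $\mathcal X\times\{-1,1\}$, and set
\[
p(x,y|v,w)=p(x)p(y)\big(\kappa_v(x,y)+\kappa_w(x,y)-1-r(x,y)\big).
\]
The last factor is at least $2(4/5)^2-1-1/25>0$, and the expression sums to one over $(x,y)$. Averaging over $w$ gives the product pmf $p(x)p(y)\kappa_v(x,y)$, and similarly for averaging over $v$. Averaging over both gives $p(x,y)$.

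\item A product pmf that vanishes at $(0,1)$ cannot give positive mass to both $(0,0)$ and $(1,1)$. For $V,W$ as in part 1, put $\alpha_i=\P\{p(i,i|V)>0\}$ and $\beta_i=\P\{p(i,i|W)>0\}$. Then $\alpha_0+\alpha_1\le1$ and $\beta_0+\beta_1\le1$. Independence gives $p(i,i)\le\alpha_i\beta_i$. The stated inequality follows from the Cauchy--Schwarz inequality.

Conversely, let $s=\sqrt{p(1,1)}$, where we may assume $s<1$. Let $V,W$ be independent $\mathrm{Bern}(s)$. Set $(X,Y)=(1,1)$ if $V=W=1$. If $V=W=0$, set $(X,Y)=(0,0)$ with probability $p(0,0)/(1-s)^2\le1$. In all other cases set $(X,Y)=(1,0)$. Then $V=1$ forces $X=1$ and $V=0$ forces $Y=0$, and the same holds for $W$. Both Markov conditions follow.
\end{enumerate}

\subsection{Proof of the upper bound in Theorem~\ref{thm:near}}\label{app:conv}

We show that all finite $V,W$ satisfy
\begin{equation}\label{eq:conv}
-\Ing(X,Y;V,W)\le\eps\ln\min\{|\mathcal V|,\ln(1/\eps)\}+O(\eps).
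\end{equation}
By symmetry, $|\mathcal V|$ can be replaced by $|\mathcal W|$. We begin with a lemma.

\begin{lem}\label{lem:rect}
Let $(V,W)\sim\rho$, and let $\Gamma$ be a function of $(V,W)$ whose level sets are rectangles in $\mathcal V\times\mathcal W$. Let $\nu\ge0$ be positive on the support of $\rho$ and of the form $f_i(v)g_i(w)$ on the level set $\{\Gamma=i\}$. Then
\[
\E\ln\frac{\rho_V(V)\rho_W(W)}{\nu(V,W)}\ge-H(\Gamma)-\ln\sum_{v,w}\nu(v,w).
\]
\end{lem}

\begin{IEEEproof}
Let $N_i$ be the sum of $\nu$ over the $i$th rectangle. Given $\Gamma=i$, apply Gibbs' inequality to $V$ and $f_i$, and separately to $W$ and $g_i$. Then apply it to $\Gamma$ and $(N_i)$. This gives
\[
-H(V|\Gamma)-H(W|\Gamma)-\E\ln\nu(V,W)\ge-\E\ln N_\Gamma\ge H(\Gamma)-\ln\sum_iN_i .
\]
The lemma follows from $H(V)+H(W)\le H(V|\Gamma)+H(W|\Gamma)+2H(\Gamma)$.
\end{IEEEproof}

\noindent\emph{A test function for $I(V;W)$.} Put $\pi_a=p(a,a)$, and put $\eps_{ab}=p(a,b)$ for $a\ne b$. Define
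\[
\gamma_a(v)=\P\{X=Y=a\ \text{or}\ X\ne Y\,|\,V=v\},
\]
and define $\gamma'_a(w)$ in the same way from $W$. Then $\gamma_a(v)$ is at least $p_{X|V}(a|v)$ and $p_{Y|V}(a|v)$, and $\E\gamma_a(V)=\pi_a+\eps$. Let
\[
t_a(v,w)=\frac{\gamma_a(v)\gamma'_a(w)}{\pi_a},\qquad t=\max_at_a,\qquad M=\E_\otimes\Big[\sum_at_a-t\Big],
\]
where $\E_\otimes$ is expectation under $p_V\times p_W$. We have
\[
\E_\otimes t=\sum_a\frac{(\pi_a+\eps)^2}{\pi_a}-M=1-M+O(\eps).
\]
The function $t$ is almost surely positive under $p_{VW}$. The inequality $\ln z\le z-1$ gives
\[
I(V;W)\ge\E\ln t+1-\E_\otimes t=\E\ln t+M-O(\eps).
\]
Using also $p_X(a),p_Y(a)\ge\pi_a$, we obtain
\begin{equation}\label{eq:Lambda}
\Ing(X,Y;V,W)\ge\E\Lambda+M-O(\eps),
\end{equation}
where
\[
\Lambda=\ln\frac{p(X,Y|V)}{\gamma_X(V)\gamma_Y(V)}+\ln\frac{p(X,Y|W)}{\gamma'_X(W)\gamma'_Y(W)}+\ln t(V,W)-\ln\frac{p(X,Y)}{\pi_X\pi_Y}.
\]

\noindent\emph{Outcomes with $X=Y$.} On the event $X=Y=a$, the bound $t\ge t_a$ gives
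\[
\Lambda\ge\ln\frac{p(a,a|V)}{\gamma_a(V)}+\ln\frac{p(a,a|W)}{\gamma'_a(W)} .
\]
Since $z\ln(z/\gamma)\ge z-\gamma$, each of the two terms has expectation at least $-\eps$ on this event. Hence
\begin{equation}\label{eq:diag}
\E\big[\Lambda\,\mathbf 1\{X=Y\}\big]\ge-2m\eps .
\end{equation}

\noindent\emph{Outcomes with $X\ne Y$.} Fix $a\ne b$ with $\eps_{ab}>0$, and let $\rho$ be the conditional pmf of $(V,W)$ given $(X,Y)=(a,b)$. Then $p(a,b|v)=\eps_{ab}\rho_V(v)/p_V(v)$, and similarly for $w$. Restrict $\mathcal V$ and $\mathcal W$ to the supports of $\rho_V$ and $\rho_W$. On these sets,
\begin{equation}\label{eq:range}
0<p(a,b|v)\le\gamma_a(v),\gamma_b(v)\le1,
\end{equation}
and the analogous inequalities hold for $w$. Use $t\ge\max\{t_a,t_b\}$ and $\gamma_a\gamma_b\gamma'_a\gamma'_b=\pi_a\pi_bt_at_b$. This gives
\begin{equation}\label{eq:off}
\E[\Lambda\,|\,X=a,Y=b]\ge\ln\eps_{ab}+\E_\rho\ln\frac{\rho_V(V)\rho_W(W)}{\nu(V,W)},
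\end{equation}
where $\nu=p_Vp_W\min\{t_a,t_b\}$. Since $\min\{t_a,t_b\}\le\sum_ct_c-t$, we have $0<\sum_{v,w}\nu(v,w)\le M$.

We apply Lemma~\ref{lem:rect} in two ways. First take $\Gamma=V$. The last term in~\eqref{eq:off} is then at least $-\ln|\mathcal V|-\ln M$.

For the second application, put
\[
\lambda(v)=\ln\frac{\gamma_a(v)}{\gamma_b(v)},\qquad \lambda'(w)=\ln\frac{\gamma'_a(w)\pi_b}{\gamma'_b(w)\pi_a},
\]
so that $t_a/t_b=e^{\lambda+\lambda'}$. Let
\[
J=\lfloor\lambda(V)\rfloor,\qquad \Gamma=\big(J,\mathbf 1\{\lambda'(W)\ge-J\}\big).
\]
The level sets of $\Gamma$ are rectangles. Where $\lambda'\ge-J$ we have $t_b\le t_a$, and we put $\tilde\nu=p_Vp_Wt_b$. Where $\lambda'<-J$ we have $t_a\le e\,t_b$, and we put $\tilde\nu=p_Vp_Wt_a$. Then $\tilde\nu$ has product form on each rectangle, and $\nu\le\tilde\nu\le e\nu$. By Lemma~\ref{lem:rect}, the last term in~\eqref{eq:off} is at least $-H(\Gamma)-1-\ln M$, with the entropy computed under $\rho$.

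It remains to bound $H(\Gamma)$. By~\eqref{eq:range},
\[
\E_\rho|J|\le1+\E_\rho\ln\frac1{p(a,b|V)}=1+\ln\frac1{\eps_{ab}}-D(\rho_V\|p_V)\le1+\ln\frac1{\eps_{ab}} .
\]
A nonnegative integer variable with mean $s$ has entropy at most $\ln(1+s)+1$. The sign of $J$ and the indicator add at most $2\ln2$. Hence
\[
H(\Gamma)\le\ln\big(2+\ln(1/\eps_{ab})\big)+3.
\]
The two applications together give
\[
\E[\Lambda\,|\,X=a,Y=b]\ge\ln\frac{\eps_{ab}}M-\ln\min\big\{|\mathcal V|,\,2+\ln(1/\eps_{ab})\big\}-4 .
\]

\noindent\emph{Summation.} There are fewer than $m^2$ pairs $(a,b)$ with $a\ne b$. Therefore
\[
\sum_{a\ne b}\eps_{ab}\ln\frac{\eps_{ab}}M\ge\eps\ln\frac{\eps}{m^2M}\ge\eps-M-2\eps\ln m .
\]
By Jensen's inequality and $\ln(1/\eps)\ge1$,
\[
\sum_{a\ne b}\eps_{ab}\ln\big(2+\ln(1/\eps_{ab})\big)\le\eps\ln\big(2+\ln(m^2/\eps)\big)\le\eps\ln\ln(1/\eps)+O(\eps).
\]
Hence
\[
\E\big[\Lambda\,\mathbf 1\{X\ne Y\}\big]\ge-M-\eps\ln\min\{|\mathcal V|,\ln(1/\eps)\}-O(\eps).
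\]
When this and~\eqref{eq:diag} are inserted into~\eqref{eq:Lambda}, the terms in $M$ cancel, and~\eqref{eq:conv} follows.

\subsection{Proof of Proposition~\ref{prop:et}}\label{app:et}

The choice $U=X$ gives $\tau(U)=H(Y|X)=h(\eps)$, which is the upper bound. For the lower bound, write
\[
\tau(U)=2h(\eps)-\big(H(X|Y,U)+H(Y|X,U)-I(X;Y|U)\big).
\]
We claim that every pmf $q$ on $\{0,1\}^2$ with $\delta=q(0,1)+q(1,0)$ satisfies
\begin{equation}\label{eq:pointwise}
H_q(X|Y)+H_q(Y|X)-I_q(X;Y)\le\delta\ln(1/\delta)+7\delta .
\end{equation}
Applying this to $p_{XY|U=u}$ and using concavity gives
\[
\tau(U)\ge2h(\eps)-\eps\ln(1/\eps)-7\eps\ge\eps\ln(1/\eps)-7\eps.
\]

The claim is immediate if $\delta=0$. It also holds if $\delta>1/2$, because its left side is at most $2\ln2$. Otherwise, assume by symmetry that $s=q(0,0)\le q(1,1)$, so that $q(1,1)\ge1/4$. We have
\[
H_q(X|Y)+H_q(Y|X)=\sum_{x,y}q(x,y)\ln\frac{q_X(x)q_Y(y)}{q(x,y)^2}.
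\]
By $\ln z\le z-1$, the two terms with $x=y$ contribute at most $2\delta$. If $x\ne y$, then one of $x,y$ is $0$, so $q_X(x)q_Y(y)\le s+\delta$. The two terms with $x\ne y$ therefore contribute at most
\[
\delta\ln(s+\delta)+2\delta\ln(2/\delta)=\delta\ln(1/\delta)+\delta\ln(1+s/\delta)+2\delta\ln2 .
\]
Moreover, $\delta\ln(1+s/\delta)\le s/8+\delta\ln8$. Finally, the Hellinger lower bound on relative entropy gives
\[
I_q(X;Y)\ge\Big(\sqrt{q_X(0)q_Y(1)}-\sqrt{q(0,1)}\Big)^2\ge\tfrac12q_X(0)q_Y(1)-q(0,1)\ge\frac s8-\delta .
\]
Since $3+2\ln2+\ln8<7$, these bounds prove~\eqref{eq:pointwise}.

\end{document}
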